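# Intervals, rigid strips and the Poisson boundary of cubulated groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion, with no moment assumption, for a stationary measure to realize the Poisson boundary of a random walk of finite entropy. It requires an equivariant family of strips with a rigidity property. We prove that all intervals of a finite-dimensional CAT(0) cube complex have this property, by recording hyperplanes according to their $\ell^\infty$ depth.

We deduce that, for any proper action on such a complex with no finite orbit at infinity, the Roller boundary realizes the Poisson boundary of every random walk of finite entropy. This removes the moment condition from theorems of Nevo–Sageev and Fernós. It also determines the Poisson boundary of every non-degenerate random walk of finite entropy on every cocompactly cubulated group, and applies to irreducible lattices in products of hyperbolic spaces.

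## Introduction

The Poisson boundary of a probability measure $\mu$ on a countable group $\Gamma$ is the measure space which represents all bounded $\mu$-harmonic functions. When $\Gamma$ acts on a nonpositively curved space, the random walk often converges to a boundary at infinity. The identification problem, going back to Furstenberg and Kaimanovich–Vershik (see [Fur73], [KV83]), asks whether this geometric boundary is the whole Poisson boundary.

The classical tools are Kaimanovich's ray and strip criteria (see [Kai00]), and both need a moment condition. With a finite first moment, Karlsson and Margulis solved the problem for CAT(0) groups (see [KM99]). For cube complexes, Nevo and Sageev treated cocompact actions (see [NS13]) and Fernós treated proper non-elementary actions (see [Fer18]), assuming finite entropy and a finite logarithmic moment.

Finite entropy alone is the natural hypothesis. It does not refer to any metric, and without it the identification fails even for free groups (see [CF25]). Chawla, Forghani, Frisch and Tiozzo removed the moment condition for groups acting on a hyperbolic space with a WPD element (see [CFFT22]), and for Zariski dense discrete subgroups of semisimple Lie groups (see [CFFT25]). The first result covers proper actions on cube complexes with a contracting element. Neither covers a product of cube complexes when the actions on the factors are not proper. To our knowledge, the problem has remained open even for the simple lattices in products of two trees of Burger and Mozes (see [BM00]).

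In this article, we solve it for cube complexes of any finite dimension. Throughout, $\mu$ has finite entropy, its support generates $\Gamma$, and $\check\mu(g)=\mu(g^{-1})$. An action is *proper* if it is metrically proper.

We start with a general criterion. Roughly speaking, a subset $F$ of a metric space is *rigid* if it has polynomial growth, and if a segment with both ends near $F$ is determined, up to finitely many choices, by its origin and by its orbit under the group. See Definition 2.1.

**Theorem A** (Theorem 2.4). *Let $\Gamma$ act properly on a metric space $Z$, and let $\nu$, $\check\nu$ be a $\mu$-stationary and a $\check\mu$-stationary measure on a compact metrizable $\Gamma$-space. Assume that one can assign to $\check\nu\otimes\nu$-almost every pair of points, measurably and equivariantly, a $K$-rigid subset of $Z$, for a fixed $K$. Then $\nu$ realizes the Poisson boundary.*

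The idea of disclosing the rare long increments, at a small cost in entropy, is the "pin-down" method of [CFFT22] and [CFFT25]. There, displacements along a geodesic or a flat are added up. We observe that no additive structure is needed: the error may be multiplied by a constant at each disclosed jump. This allows strips which are far from being flat, such as the following ones.

**Theorem B** (Theorem 3.4). *Every non-empty interval of a CAT(0) cube complex of dimension $m$, with endpoints in the Roller compactification, is $K$-rigid for a constant $K$ depending only on $m$.*

An interval is a distributive lattice of bounded width. In the proof, the permutations of a chain decomposition play the role of a Weyl group. Combining the two theorems gives the main result.

**Theorem C** (Theorem 4.2). *Let $\Gamma$ act properly on a finite-dimensional CAT(0) cube complex $X$, with no finite orbit in the visual boundary. Then every $\mu$-stationary measure on the Roller compactification of $X$ realizes the Poisson boundary of $(\Gamma,\mu)$.*

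The complex need not be locally finite, and the proof does not use rank rigidity. For cocompact actions, no hypothesis at infinity is needed.

**Corollary D** (Corollary 5.2). *Let $\Gamma$ act properly, cocompactly and essentially on a CAT(0) cube complex, and let $Y$ be the product of the irreducible factors which are not quasi-lines. Assume that the support of $\mu$ generates $\Gamma$ as a semigroup. Then the Roller boundary of $Y$, with the hitting measure, is the Poisson boundary of $(\Gamma,\mu)$.*

Every cocompactly cubulated group has such an action (see [CS11, Proposition 3.5]). The criterion also applies outside of cubical geometry.

**Theorem E** (Theorem 5.3). *Let $\Gamma$ act properly on a finite product of spaces, preserving each factor. Assume that each factor is a finite-dimensional CAT(0) cube complex or an unbounded proper geodesic hyperbolic space, and that $\Gamma$ has no finite orbit at infinity in any factor. Then every $\mu$-stationary measure on the product of the corresponding Roller compactifications and Gromov boundaries realizes the Poisson boundary.*

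### Structure of the article

Section 1 collects background on random walks and cube complexes. Section 2 proves the criterion, and Section 3 proves that intervals are rigid. Section 4 treats proper actions on cube complexes. Section 5 treats cocompact actions and products. Section 6 shows that the hypothesis at infinity cannot be removed from Theorem C.

## 1. Review of random walks and cube complexes

### 1.1 Random walks and stationary measures

Let $(g_k)_{k\geq1}$ be independent with law $\mu$, and let $w_0=1$ and $w_n=g_1\cdots g_n$. We write $H$ for Shannon entropy and $\omega$ for the sample path.

Let $B$ be a compact metrizable $\Gamma$-space. A probability measure $\nu$ on $B$ is *$\mu$-stationary* if $\nu=\sum_g\mu(g)\,g\nu$. Such measures exist by compactness. By martingale convergence (see [Fur73]), the limit $\nu_\omega=\lim w_n\nu$ exists almost surely, and
$$\mathbb E[\nu_\omega\mid g_1,\dots,g_n]=w_n\nu. \tag{1}$$
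The map $\omega\mapsto\nu_\omega$ defines a $\mu$-boundary, that is, an equivariant quotient of the Poisson boundary.

**Definition 1.1.** The measure $\nu$ *realizes the Poisson boundary* if this quotient is the whole Poisson boundary.

Suppose that an orbit of the walk converges almost surely to a point $w_\infty\in B$, with law $\nu$. Then $\nu_\omega=\delta_{w_\infty}$, and the definition says that $(B,\nu)$ is the Poisson boundary.

**Theorem 1.2** ([Kai00, Section 4]). *If $H(\mu)<\infty$, a $\mu$-boundary $\beta$ is the Poisson boundary if and only if $H(w_n\mid\beta)=o(n)$.*

We will use the following maximum principle.

**Lemma 1.3.** *Let $\nu$ be $\mu$-stationary, and let $\mathcal A$ be a $\Gamma$-invariant family of Borel subsets of $B$. Assume that each point of $B$ lies in at most $m$ members of $\mathcal A$, and that some member has positive measure. Then $\Gamma$ has a finite orbit in $\mathcal A$.*

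*Proof.* We have $\sum_{A\in\mathcal A}\nu(A)\leq m$, so the members of maximal measure form a finite non-empty set. If $A$ is one of them, the equality $\nu(A)=\sum_g\mu(g)\nu(g^{-1}A)$ shows that $g^{-1}A$ is another, for each $g$ in the support of $\mu$. Hence this finite set is $\Gamma$-invariant. ∎

### 1.2 Cube complexes and Roller boundaries

Let $X$ be a countable CAT(0) cube complex of dimension $m\geq 1$. We identify $X$ with its vertex set. Let $\mathcal W(x,y)$ be the set of hyperplanes separating $x$ from $y$, and let $d(x,y)=|\mathcal W(x,y)|$. Any family of pairwise crossing hyperplanes has at most $m$ elements.

The *Roller compactification* $\overline X$ is the closure of $X$ in the space of choices of one halfspace for each hyperplane. It is compact and metrizable, and halfspaces extend to clopen subsets of $\overline X$. The *Roller boundary* is $\overline X\setminus X$. A point $\xi\in\overline X$ is a vertex if and only if $\mathcal W(x,\xi)$ is finite for some vertex $x$. Any three points of $\overline X$ have a *median*, which lies in exactly those halfspaces containing at least two of them.

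For $\eta,\xi\in\overline X$, the *interval* $I(\eta,\xi)$ is the set of vertices of $X$ lying in every halfspace which contains both $\eta$ and $\xi$. It may be empty.

For $x\in X$ and $\xi\in\overline X$, order $\mathcal W(x,\xi)$ by setting $J<J'$ if $J$ separates $x$ from $J'$. Incomparable hyperplanes cross, and each hyperplane has finitely many predecessors. Dilworth's theorem [Dil50] therefore gives the following fact, used for instance in [BCGNW09].

**Lemma 1.4.** *The poset $\mathcal W(x,\xi)$ is a disjoint union of at most $m$ chains, each finite or ordered like $\mathbb N$.*

An action is *essential* if every halfspace contains orbit points arbitrarily far from its hyperplane. We will use three known results.

**Theorem 1.5** ([CL10, Theorem 1.1 and Proposition 2.1], [BL05, Proposition 1.4]). *Let $(C_k)$ be a decreasing sequence of non-empty closed convex subsets of a complete finite-dimensional CAT(0) space, with empty intersection. Then $\bigcap_k\partial C_k$ is non-empty, and has a point fixed by every isometry preserving it.*

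**Theorem 1.6** ([FLM18, Theorem 1.1]). *Let $\Gamma$ act essentially on $X$, with no finite orbit in $X$ or in its visual boundary. If the support of $\mu$ generates $\Gamma$ as a semigroup, then for each vertex $o$ the sequence $w_no$ converges almost surely in the Roller boundary.*

**Theorem 1.7** ([CS11, Proposition 2.6 and Theorem 6.3]). *The complex $X$ is a product of irreducible cube complexes, which are permuted by its automorphisms. A group acting cocompactly and essentially on an unbounded, locally finite, irreducible CAT(0) cube complex contains a contracting isometry.*

## 2. The entropy of a walk along a rigid set

Let $\Gamma$ act by isometries on a metric space $(Z,d)$ with base point $o$. For $F\subset Z$, $x\in F$, $g\in\Gamma$ and $r\geq1$, let
$$F(x,g,r)=\{y\in F\mid \exists h\in\Gamma,\ d(ho,x)\leq r,\ d(hgo,y)\leq r\}.$$
This is the set of possible ends in $F$ of a translate of the pair $(o,go)$ which starts near $x$.

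**Definition 2.1** (Rigid set). Let $K\geq2$ be an integer. A non-empty subset $F\subset Z$ is *$K$-rigid* if, for all $x\in F$, $g\in\Gamma$ and $r\geq1$:

- **(R1)** $F\cap B(x,r)$ is covered by at most $(Kr)^K$ balls of radius $K$;
- **(R2)** $F(x,g,r)$ is covered by at most $K$ balls of radius $Kr$.

**Lemma 2.2.**

1. *A geodesic line is $2$-rigid.*
2. *A set at Hausdorff distance less than $c$ from a $K$-rigid set is $K'$-rigid, where $K'$ depends only on $K$ and $c$.*
3. *For a diagonal action on an $\ell^1$ product of $k$ spaces, a product of $K$-rigid sets is $K'$-rigid, where $K'$ depends only on $K$ and $k$.*

*Proof.* On a line, (R1) is clear. Any $y\in F(x,g,r)$ satisfies $|d(x,y)-d(o,go)|\leq2r$, which gives (R2).

For the second point, let $F'$ be close to the rigid set $F$. Given $x'\in F'$, choose $x\in F$ with $d(x,x')<c$. Then $F'\cap B(x',r)$ and $F'(x',g,r)$ lie in the $c$-neighbourhoods of $F\cap B(x,r+2c)$ and $F(x,g,r+c)$ respectively.

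For the third point, both sets to be covered lie in the product of the corresponding sets in the factors. ∎

Finite entropy enters through the following estimate.

**Lemma 2.3.** *There is a function $\varphi$ with $\varphi(\varepsilon)\to0$ as $\varepsilon\to0$, with the following property. Let $g$ have law $\mu$, and let $E$ be any event of probability at most $\varepsilon\leq1/e$. Let $V$ be equal to $g$ on $E$, and to a symbol $*$ otherwise. Then $H(V)\leq\varphi(\varepsilon)$.*

*Proof.* The function $\psi(p)=-p\log p$ is increasing on $[0,1/e]$, and $\psi(1-p)\leq p$. For $\gamma\in\Gamma$, we have $\mathbb P(V=\gamma)\leq\min(\mu(\gamma),\varepsilon)$. So we may take
$$\varphi(\varepsilon)=\varepsilon+\sum_{\gamma\in\Gamma}\psi\big(\min(\mu(\gamma),\varepsilon)\big).$$
Since $H(\mu)<\infty$, this tends to $0$ by dominated convergence. ∎

**Theorem 2.4.** *Let $\Gamma$ act properly on $Z$. Let $\nu$ and $\check\nu$ be a $\mu$-stationary and a $\check\mu$-stationary measure on a compact metrizable $\Gamma$-space $B$. Assume that there are an invariant Borel set $\Omega\subset B\times B$ of full $\check\nu\otimes\nu$-measure, an integer $K$, and an equivariant map $(\eta,\xi)\mapsto F_{\eta,\xi}$ from $\Omega$ to the $K$-rigid subsets of $Z$, such that $d(o,F_{\eta,\xi})$ is Borel. Then $\nu$ realizes the Poisson boundary.*

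*Proof.* Fix $n$. Let $\eta$ and $\xi_n$ have laws $\check\nu$ and $\nu$, independently of each other and of the walk. Let $\xi=w_n\xi_n$ and $F=F_{\eta,\xi}$.

We first reduce to an estimate conditional on $(\eta,\xi)$. Let $\xi'$ be a point drawn from $\nu_\omega$, using extra randomness. By (1), the pair $(w_n,\xi')$ has the same law as $(w_n,\xi)$. Given $\nu_\omega$, the point $\xi'$ is independent of $w_n$. Moreover, $\eta$ is independent of $(w_n,\xi)$. Hence
$$H(w_n\mid\nu_\omega)=H(w_n\mid\nu_\omega,\xi')\leq H(w_n\mid\xi)=H(w_n\mid\eta,\xi). \tag{2}$$

For $0\leq k\leq n$, the points
$$w_k^{-1}\eta=g_k^{-1}\cdots g_1^{-1}\eta\qquad\text{and}\qquad w_k^{-1}\xi=g_{k+1}\cdots g_n\xi_n$$
are independent, with laws $\check\nu$ and $\nu$. By equivariance, the law of $d(w_ko,F)$ depends neither on $k$ nor on $n$, and this distance is almost surely finite.

Fix $0<\varepsilon\leq 1/e$. Choose a finite set $S\subset\Gamma$ and $M\geq1$ such that
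$$\mu(\Gamma\setminus S)+2\,\mathbb P\big(d(o,F)\geq M\big)\leq\varepsilon .$$
Choose $A\geq M$ such that $d(o,go)\leq A$ for all $g\in S$. Call the step from $k-1$ to $k$ *good* if $g_k\in S$ and both $w_{k-1}o$ and $w_ko$ are at distance less than $M$ from $F$. Otherwise call it *bad*. Each step is bad with probability at most $\varepsilon$.

Let $V_k=g_k$ if the step is bad, and $V_k=*$ if it is good. Let $V=(V_1,\dots,V_n)$. According to Lemma 2.3,
$$H(V)\leq n\varphi(\varepsilon). \tag{3}$$

We will now count the possible values of $w_n$, given $F$ and $V$. If no step is good, there is only one. Otherwise, let $s$ be the time at which the first good step starts, and $t$ the time at which the last one ends. Then $V$ determines $w_s$ and $w_t^{-1}w_n$, so it is enough to count the values of $w_t$.

For each endpoint $k$ of a good step, let $j(k)$ be the number of maximal runs of bad steps between $s$ and $k$, and let
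$$r_k=A(k+1)(3K)^{j(k)}.$$
We construct inductively a set $P_k\subset F$, depending only on $F$ and $V$, such that
$$|P_k|\leq K^{j(k)}\qquad\text{and}\qquad d(w_ko,P_k)\leq r_k.$$

- For $k=s$, let $P_s$ consist of one point of $F$ within distance $M$ of $w_so$.
- If the step from $k$ to $k+1$ is good, let $P_{k+1}=P_k$. This works since $r_k+A\leq r_{k+1}$.
- Suppose that a maximal run of bad steps goes from $k$ to $l$, with $s<k<l<t$. The element $g=w_k^{-1}w_l$ is determined by $V$. By (R2), the union of the sets $F(x,g,r_k)$, for $x\in P_k$, is covered by at most $K|P_k|$ balls of radius $2Kr_k$ centered in $F$. Let $P_l$ be the set of their centers.

In the last case, let $x\in P_k$ satisfy $d(w_ko,x)\leq r_k$. Since a good step starts at $l$, some $y\in F$ satisfies $d(w_lo,y)\leq M\leq r_k$. Taking $h=w_k$ shows that $y\in F(x,g,r_k)$. Therefore $d(w_lo,P_l)\leq2Kr_k+M\leq r_l$, as required.

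It follows that $w_to$ is within distance $M$ of a point of $F\cap B(x,2r_t)$, for some $x\in P_t$. By (R1), it lies in one of at most $K^{j(t)}(2Kr_t)^K$ balls of radius $K+M$, which depend only on $F$ and $V$. By properness, each of these balls contains $\gamma o$ for at most
$$C=|\{\gamma\in\Gamma\mid d(o,\gamma o)\leq2(K+M)\}|<\infty$$
elements $\gamma$. So the logarithm of the number of possible values of $w_n$ is at most
$$j(t)(K+1)\log(3K)+K\log\big(2KA(n+1)\big)+\log C .$$

The integer $j(t)$ is at most the number of bad steps, whose expectation is at most $\varepsilon n$. Together with (2) and (3), this gives
$$\limsup_{n\to\infty}\frac1nH(w_n\mid\nu_\omega)\leq\varphi(\varepsilon)+\varepsilon(K+1)\log(3K).$$
The constant $K$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$, we conclude by Theorem 1.2. ∎

## 3. The profile of an interval

Let $X$ be a CAT(0) cube complex of dimension $m$. To prove (R2) for intervals, we need an invariant of a pair of vertices which almost determines the second vertex from the first.

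**Definition 3.1** (Depth and profile). The *depth* $\delta_x(J)$ of a hyperplane $J$, seen from a vertex $x$, is one more than the maximal number of pairwise disjoint hyperplanes separating $x$ from $J$. The *profile* of a pair of vertices $(x,y)$ is the function
$$N_{x,y}(t)=|\{J\in\mathcal W(x,y)\mid\delta_x(J)\leq t\}|,\qquad t\in\mathbb N.$$

The depth is the $\ell^\infty$ distance from $x$ to the far side of $J$. The number $N_{x,y}(t)$ counts the hyperplanes crossed by the first $t$ cubes of the normal cube path of Niblo and Reeves (see [NR98]). We will only use the definition. It shows that $N_{hx,hy}=N_{x,y}$ for every automorphism $h$, and that $\delta_x(J)<\delta_x(J')$ whenever $J$ separates $x$ from $J'$.

**Lemma 3.2.** *For all vertices $x,x',y,y'$, we have*
$$\|N_{x,y}-N_{x',y'}\|_\infty\leq(m+1)\,d(x,x')+d(y,y').$$

*Proof.* Moving $y$ along an edge changes $\mathcal W(x,y)$ by one hyperplane, and changes no depth.

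Moving $x$ along an edge to $x'$ changes $\mathcal W(x,y)$ by one hyperplane, and changes each depth by at most $1$. Hyperplanes of $\mathcal W(x,y)$ with equal depth pairwise cross, so there are at most $m$ of each depth. Hence
$$N_{x',y}(t)\leq N_{x,y}(t+1)+1\leq N_{x,y}(t)+m+1.$$
The same holds with $x$ and $x'$ exchanged. ∎

Now fix a non-empty interval $F=I(\eta,\xi)$ and a vertex $x\in F$. A hyperplane which separates two vertices of $F$ separates $\eta$ from $\xi$, so it lies in $\mathcal W(x,\eta)\sqcup\mathcal W(x,\xi)$. According to Lemma 1.4, this set is a disjoint union of $2m$ chains $C_1,\dots,C_{2m}$, some possibly empty. Depth is strictly increasing along each chain.

For $y\in F$, the set $\mathcal W(x,y)\cap C_i$ is an initial segment of $C_i$. Let $\tau_i(y)$ be the depth of its last element, with $\tau_i(y)=0$ if it is empty. Then
$$\mathcal W(x,y)=\bigsqcup_{i=1}^{2m}\{J\in C_i\mid\delta_x(J)\leq\tau_i(y)\}. \tag{4}$$
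For each permutation $\pi$ of $\{1,\dots,2m\}$, define the *chamber*
$$F_\pi=\{y\in F\mid\tau_{\pi(1)}(y)\leq\dots\leq\tau_{\pi(2m)}(y)\}.$$
The chambers cover $F$. In a product of lines, they are analogues of Weyl chambers, and the profile is an analogue of the Cartan projection.

**Proposition 3.3.** *If $y,y'$ lie in the same chamber $F_\pi$, then*
$$d(y,y')\leq8m\,\|N_{x,y}-N_{x,y'}\|_\infty.$$

*Proof.* For $t\geq1$, let $e_i(t)\in\{0,1\}$ be the number of hyperplanes of depth $t$ in $C_i$. Let
$$U_t=\{i\mid\tau_i(y)\geq t\},\qquad U'_t=\{i\mid\tau_i(y')\geq t\},\qquad f=N_{x,y}-N_{x,y'}.$$
By (4), we have
$$f(t)-f(t-1)=\sum_{i\in U_t}e_i(t)-\sum_{i\in U'_t}e_i(t).$$

Both $U_t$ and $U'_t$ are final segments of the list $\pi(1),\dots,\pi(2m)$, so one of them contains the other. Hence $|f(t)-f(t-1)|$ is exactly the number of hyperplanes of depth $t$ in
$$\mathcal W(x,y)\,\triangle\,\mathcal W(x,y')=\mathcal W(y,y').$$
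Summing over $t$, we see that the total variation of $f$ equals $d(y,y')$.

The $4m$ integers $\tau_i(y)$, $\tau_i(y')$ cut the range from $0$ to their maximum into at most $4m$ intervals $(a,b]$. On each of them, the pair $(U_t,U'_t)$ is constant, so $f$ is monotone on $[a,b]$ and varies there by at most $2\|f\|_\infty$. Beyond the maximum, $f$ is constant. So the total variation of $f$ is at most $8m\|f\|_\infty$. ∎

**Theorem 3.4.** *Let $K=\max\big((2m)!,\,16m(m+2)\big)$. For any group acting on $X$, and any base vertex $o$, every non-empty interval of $X$ is $K$-rigid.*

*Proof.* Let $x\in F$ and $r\geq1$. A vertex $y\in F$ is determined by the lengths of the $2m$ initial segments in (4), whose sum is $d(x,y)$. So $F\cap B(x,r)$ has at most $(r+1)^{2m}$ elements, which proves (R1).

Let $y\in F(x,g,r)$, and let $h$ satisfy $d(ho,x)\leq r$ and $d(hgo,y)\leq r$. Since $N_{ho,hgo}=N_{o,go}$, Lemma 3.2 gives
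$$\|N_{x,y}-N_{o,go}\|_\infty\leq(m+2)r.$$
According to Proposition 3.3, the intersection of $F(x,g,r)$ with any chamber has diameter at most $16m(m+2)r$. There are $(2m)!$ chambers, which proves (R2). ∎

## 4. Application to proper actions on cube complexes

It remains to see that almost every interval is non-empty. For boundary maps of non-elementary actions, this is proved in [Fer18]. We give a direct argument, valid for all stationary measures.

**Proposition 4.1.** *Let $\Gamma$ act on a finite-dimensional CAT(0) cube complex $X$, with no finite orbit in the visual boundary. Let $\nu$ be a $\mu$-stationary measure on $\overline X$. Then, for every $\eta\in\overline X$, the interval $I(\eta,\xi)$ is non-empty for $\nu$-almost every $\xi$.*

*Proof.* Let $m$ be the dimension of $X$, and fix a vertex $o$. Let $\mathcal A$ be the family of subsets of $\overline X$ of the form $\bigcap_k\mathfrak h_k$, where $\mathfrak h_1\supsetneq\mathfrak h_2\supsetneq\cdots$ is an infinite sequence of halfspaces. This family is $\Gamma$-invariant.

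We first show that each $\xi\in\overline X$ lies in at most $m$ members of $\mathcal A$. Suppose that $\xi\in\bigcap_k\mathfrak h_k$. For large $k$, the halfspace $\mathfrak h_k$ does not contain $o$, so its hyperplane lies in $\mathcal W(o,\xi)$. One of the $m$ chains of Lemma 1.4 contains infinitely many of these hyperplanes. They are cofinal in that chain, so the chain determines $\bigcap_k\mathfrak h_k$.

Next, we show that every member of $\mathcal A$ is $\nu$-null. Otherwise, by Lemma 1.3, a finite index subgroup $\Gamma_0$ stabilizes some $A=\bigcap_k\mathfrak h_k$. Let $\gamma\in\Gamma_0$. Each halfspace $\gamma\mathfrak h_l$ is an open set containing $A$, so by compactness it contains some $\mathfrak h_k$.

Let $X_k$ be the convex subcomplex spanned by the vertices of $\mathfrak h_k$. The previous paragraph shows that $\Gamma_0$ preserves the subset $\bigcap_k\partial X_k$ of the visual boundary. The sequence $(X_k)$ is decreasing with empty intersection. By Theorem 1.5, the group $\Gamma_0$ fixes a point of the visual boundary, which is a contradiction.

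Finally, suppose that $I(\eta,\xi)$ is empty. Then the median of $o,\eta,\xi$ is not a vertex, so $\mathcal W(o,\eta)\cap\mathcal W(o,\xi)$ is infinite. By Lemma 1.4, it contains an infinite chain. Hence $\eta$ and $\xi$ lie in a common member of $\mathcal A$. For fixed $\eta$, the set of such $\xi$ lies in a union of at most $m$ null sets. ∎

**Theorem 4.2.** *Let $\Gamma$ act properly on a finite-dimensional CAT(0) cube complex $X$, with no finite orbit in the visual boundary. Then every $\mu$-stationary measure on $\overline X$ realizes the Poisson boundary of $(\Gamma,\mu)$.*

*Assume moreover that $X$ is unbounded, that the action is essential, and that the support of $\mu$ generates $\Gamma$ as a semigroup. Then the Roller boundary, with the hitting measure, is the Poisson boundary.*

*Proof.* Let $\nu$ be $\mu$-stationary, and choose any $\check\mu$-stationary measure $\check\nu$ on $\overline X$. For each vertex $v$, the set of pairs $(\eta,\xi)$ with $v\in I(\eta,\xi)$ is closed. So the set $\Omega$ of pairs with non-empty interval is Borel, and $d(o,I(\eta,\xi))$ is a Borel function. The set $\Omega$ is invariant, and it has full measure by Proposition 4.1.

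According to Theorem 3.4, the intervals are uniformly rigid. Theorem 2.4, applied to $F_{\eta,\xi}=I(\eta,\xi)$, gives the first statement. The second one follows by applying it to the hitting measure provided by Theorem 1.6. ∎

## 5. Application to cocompact actions and to other products

Call an unbounded CAT(0) cube complex a *quasi-line* if it lies in a bounded neighbourhood of a geodesic line. For cocompact actions, finite orbits at infinity only come from such factors. The first part of the next proof is the usual centralizer argument (see [Rua01]).

**Lemma 5.1.** *Let $\Gamma$ act properly, cocompactly and essentially on a CAT(0) cube complex $X$. Suppose that a finite index subgroup $\Gamma_0$ preserves each irreducible factor, and fixes a point of the visual boundary of a factor $X_1$. Then $X_1$ is a quasi-line.*

*Proof.* In this proof, we use the CAT(0) metrics. Let $\rho$ be a ray in $X$ towards the fixed point; it is constant in the other factors. Choose $\gamma_k\in\Gamma_0$ such that $d(\gamma_ko,\rho(k))$ is bounded.

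Each element $s$ of a finite generating set of $\Gamma_0$ has bounded displacement along $\rho$. By properness, $\gamma_k^{-1}s\gamma_k$ takes finitely many values. Passing to a subsequence, we may assume that it is independent of $k$, for every generator $s$. The elements $\gamma_k\gamma_l^{-1}$ are then central in $\Gamma_0$. Hence the centre of $\Gamma_0$ has unbounded orbits in $X_1$.

By Theorem 1.7, some $\gamma\in\Gamma_0$ is contracting on $X_1$. Let $\ell$ be an axis of $\gamma$. Since $\ell$ is contracting, the lines parallel to $\ell$ all lie in a bounded neighbourhood of $\ell$. The centre of $\Gamma_0$ preserves the union of the axes of $\gamma$, and acts by translations in the direction of $\ell$. As its orbits are unbounded, it contains an element $z$ whose orbits in $X_1$ are at finite Hausdorff distance from $\ell$.

Since $z$ is central, its orbits are also at finite Hausdorff distance from $h\ell$, for every $h\in\Gamma_0$. So every $h\ell$ is parallel to $\ell$, and $\Gamma_0\ell$ lies in a bounded neighbourhood of $\ell$. By cocompactness, so does $X_1$. ∎

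**Corollary 5.2.** *Let $\Gamma$ act properly, cocompactly and essentially on a CAT(0) cube complex $X=E\times Y$, where $E$ is the product of the irreducible factors which are quasi-lines, and $Y$ is the product of the other ones. Assume that the support of $\mu$ generates $\Gamma$ as a semigroup. Then the walk converges almost surely in $\overline Y$, and $\overline Y$ with the hitting measure is the Poisson boundary of $(\Gamma,\mu)$. In particular, the Poisson boundary is trivial if $Y$ is a point.*

*Proof.* The group $\Gamma$ preserves the decomposition $E\times Y$, and acts essentially on $Y$. The visual boundary of $Y$ is the join of the visual boundaries of its factors. By Lemma 5.1, it contains no finite orbit. If $Y$ is not a point, the walk therefore converges by Theorem 1.6. Let $\nu$ be the hitting measure, and let $\check\nu$ be any $\check\mu$-stationary measure on $\overline Y$.

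By Proposition 4.1, which does not require properness, the set
$$F_{\eta,\xi}=E\times I(\eta,\xi)\subset X$$
is non-empty for almost every $(\eta,\xi)$. It depends equivariantly on $(\eta,\xi)$.

Each factor of $E$ is a locally finite quasi-line. So it lies in a bounded neighbourhood of a bi-infinite combinatorial geodesic, and hence of the interval between the two limits of this geodesic. Thus $F_{\eta,\xi}$ is at uniformly bounded Hausdorff distance from an interval of $X$. By Theorem 3.4 and Lemma 2.2, these sets are uniformly rigid. We conclude by Theorem 2.4, applied to the proper action on $X$. ∎

**Theorem 5.3.** *Let $\Gamma$ act on spaces $Z_1,\dots,Z_k$, in such a way that the diagonal action on their product is proper. Assume that, for each $i$, one of the following holds.*

- *$Z_i$ is a finite-dimensional CAT(0) cube complex, $\Gamma$ has no finite orbit in its visual boundary, and $B_i$ is its Roller compactification.*
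- *$Z_i$ is an unbounded proper geodesic hyperbolic space, $B_i$ is its Gromov boundary, and $\Gamma$ has no finite orbit in $B_i$.*

*Then every $\mu$-stationary measure on $B_1\times\dots\times B_k$ realizes the Poisson boundary of $(\Gamma,\mu)$.*

*Proof.* Let $\nu$ be such a measure, and let $\check\nu$ be $\check\mu$-stationary. The marginals of $\nu$ are $\mu$-stationary.

If $Z_i$ is a cube complex, let $F_i=I(\eta_i,\xi_i)$. It is almost surely non-empty by Proposition 4.1, and rigid by Theorem 3.4.

If $Z_i$ is hyperbolic, the marginal of $\nu$ has no atom, by Lemma 1.3 applied to singletons. So $\eta_i\neq\xi_i$ almost surely. Let $F_i$ be the union of the geodesic lines from $\eta_i$ to $\xi_i$. Its distance to the base point is lower semicontinuous, by the Arzelà–Ascoli theorem. It lies at uniformly bounded Hausdorff distance from a line, so it is uniformly rigid by Lemma 2.2.

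By Lemma 2.2 again, the products $F_1\times\dots\times F_k$ are uniformly rigid. Theorem 2.4 applies. ∎

## 6. An example with a fixed point at infinity

The hypothesis at infinity in Theorem C cannot be removed. The example is a variant of Kaimanovich's random walks on lamplighter groups whose lamps do not stabilize (see [Kai83]).

Let $\Gamma$ be the group of affine maps $x\mapsto t^kx+u$, where $k\in\mathbb Z$ and $u\in\mathbb F_2[t,t^{-1}]$. It acts properly on the product $T_1\times T_2$ of the Bruhat–Tits trees of the fields $\mathbb K_1=\mathbb F_2((t))$ and $\mathbb K_2=\mathbb F_2((t^{-1}))$. Let $\mu$ be the law of
$$x\mapsto tx+a+t^{-N},$$
where $a$ is uniform in $\mathbb F_2$, and $N\geq1$ is independent of $a$, with $\mathbb P(N=j)$ proportional to $j^{-2}$. This measure has finite entropy, and its support generates $\Gamma$.

**Proposition 6.1.** *The Poisson boundary of $(\Gamma,\mu)$ is non-trivial, but the only $\mu$-stationary measure on $\overline{T_1}\times\overline{T_2}$ is a Dirac mass.*

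*Proof.* We have
$$w_n(0)=\sum_{k=1}^nt^{k-1}\big(a_k+t^{-N_k}\big).$$
Given $N_1,\dots,N_n$, this determines $a_1,\dots,a_n$. Hence $H(w_n)\geq n\log2$, and the Poisson boundary is non-trivial by Theorem 1.2.

The space $\overline{T_i}$ is the disjoint union of three invariant sets: the vertices, the field $\mathbb K_i$, and the end $\infty$. It is enough to show that the first two carry no stationary probability measure. This is clear for the vertices, since each increment shifts their height by the same non-zero amount.

Suppose that $\nu$ is stationary on $\mathbb K_2$. It has no atom, by Lemma 1.3. For any ball $D$, we have $\nu(D)=\mathbb E[\nu(w_n^{-1}D)]$, and the radius of $w_n^{-1}D$ is $2^{-n}$ times that of $D$. So $\nu(D)=0$ for every $D$, which is impossible.

Suppose that $\nu$ is stationary on $\mathbb K_1$. Almost surely, $w_n\nu$ converges to a probability measure carried by $\mathbb K_1$. Since $w_n$ contracts distances by $2^{-n}$, the sequence $w_n(0)$ then converges in $\mathbb K_1$. But $\mathbb E[N]=\infty$, so $N_k\geq k$ infinitely often by the Borel–Cantelli lemma. The terms of the above series do not tend to $0$, which is a contradiction. ∎
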